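# Provably efficient neural stationary states and the limits of purified networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex restricted Boltzmann machine efficiently represents stationary states of weakly coupled Lindblad equations in any dimension. For $N$ sites with $p$-summable interactions, $O(N(N/\varepsilon)^{p/(1-p)})$ hidden spins give error $\varepsilon$ in the global trace norm, and the weights can be computed in polynomial time. The size is nearly linear for short-range models and polynomial for every summable power law. For the dissipative transverse-field Ising model, the network is also exactly positive. We then show that the standard way of imposing positivity creates an error that no number of neurons can remove. In the usual spin basis, every purified Boltzmann machine stays at a constant trace distance from the stationary state of a large dissipative XYZ model, however weak the coupling.

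## I. Introduction

Neural networks have become a standard variational tool in many-body physics since the restricted Boltzmann machine (RBM) was applied to ground states [1]. Yoshioka and Hamazaki [2] extended the approach to open systems. Their neural stationary state (NSS) is an unconstrained complex RBM for the elements of the density matrix, optimized by minimizing $\langle\!\langle\mathcal L^\dagger\mathcal L\rangle\!\rangle$. It reproduced exact stationary states of Ising and XYZ models with up to nine spins.

Two questions arise from that work. The first, posed there, is whether the ansatz remains efficient for large systems, in higher dimensions, and with long-range interactions. The second concerns positivity, which the NSS does not guarantee. The most common alternative is the purified RBM [3–6], later generalized to Gram–Hadamard density operators [7]. These are positive by construction, and one would like to know what this costs in expressive power.

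We answer both questions at weak coupling, with thresholds independent of the system size. Our construction has three steps:

- **(a) Logarithmic representation:** turn stationarity into an equation for the logarithm of the matrix elements.
- **(b) Cluster expansion:** solve it by a convergent sum over connected sets of bonds, and discard the small terms.
- **(c) Encoding:** represent each remaining term exactly by hidden spins.

This gives an efficient NSS with a trace-norm guarantee (Theorem 1). For purified networks, we prove an error floor in the XYZ model (Theorem 2). We also give models on which the NSS is efficient while purified networks fail in every product basis (Theorem 3).

Several earlier results are related to ours. Unconstrained networks for open systems were developed numerically in Refs. [8, 9]. Representation theorems are available for pure states [10–12]; in particular, Ref. [12] relates RBM size to the Fourier expansion of the logarithm of the wave function. For open systems, linked-cluster expansions [13] and rigorous propagation algorithms [14] target local observables. We know of no earlier bound on the size of an RBM approximating the full stationary state in the present generality. Step (b) adapts the Kirkwood–Thomas method for ground states [15–17], and the use of $p$-summability follows sparse approximation theory [18].

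On the negative side, Lovitz [19] constructed correlation matrices that are not entrywise products of low-rank ones. Reference [7] showed by parameter counting that its autoregressive ansatz needs large local rank for generic states. Our lower bound applies to a standard physical model, allows approximation by arbitrarily many factors, and does not vanish with the coupling in large systems.

Section II gives the setting, Sec. III the two types of network, and Sec. IV the results. Section V concludes. The appendices contain the proofs.

## II. Weakly coupled systems in the Lindblad form

### A. Lindblad master equation

Consider $N$ sites with $q$ qubits each, where $q=1$ for ordinary spin models. The generator is

$$
\mathcal L=\sum_i\mathcal L_i+\sum_\ell\mathcal V_\ell . \tag{1}
$$

Each $\mathcal L_i$ is a copy of a fixed on-site Lindbladian $\mathcal L_0$. Each $\mathcal V_\ell$ is a Lindbladian, Hamiltonian or dissipative, on a pair of sites $\ell$, called a bond. Its diamond norm is $\lambda_\ell>0$. No lattice geometry is needed. We assume the following.

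- **(H1)** There is a state $\omega$ with $e^{t\mathcal L_0}X\to\omega\operatorname{Tr}X$ as $t\to\infty$, for all $X$.
- **(H2)** No matrix element of $\omega$ vanishes in the basis used by the network.
- **(H3)** For some $0<p<1$, we have $\max_i\sum_{\ell\ni i}\lambda_\ell^{\,p}\le\eta\le1$.

The state $\omega$ may be pure, and detailed balance is not assumed.

### B. Logarithmic representation

We regard a matrix as a function of the physical and fictitious spins $s=(\sigma,\tau)\in\{\pm1\}^{2qN}$, and write $\circ$ for the entrywise product. With $\Omega=\omega^{\otimes N}$, we seek the stationary state in the form $\rho_{\rm SS}\propto\Omega\circ e^{F}$. Exponentials and quotients of such functions are entrywise. The cost function of Ref. [2] is

$$
\langle\!\langle\mathcal L^\dagger\mathcal L\rangle\!\rangle
=\frac{\sum_s|\rho(s)|^2\,|(\mathcal L\rho)(s)/\rho(s)|^2}{\sum_s|\rho(s)|^2}. \tag{2}
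$$

## III. Neural stationary states and purified networks

An NSS with $M$ hidden spins and complex parameters is

$$
\rho_{\rm NSS}(s)\propto e^{a\cdot s}\prod_{j=1}^M 2\cosh(b_j+W_j\cdot s). \tag{3}
$$

Imaginary weights encode parities, as in RBMs for topological states [20]. Indeed,

$$
\chi_S(s):=\prod_{k\in S}s_k=(-i)^{|S|}\exp\Big(\frac{i\pi}{2}\sum_{k\in S}s_k\Big).
$$

A nonconstant factor $e^{c\chi_S}\propto1+\chi_S\tanh c$ therefore has the form $1+e^{2\phi}=2e^{\phi}\cosh\phi$, with $\phi$ affine in $s$. This takes one hidden spin. If $\cosh c=0$, we use two factors with $c/2$. Fourier expansion of any logarithm then represents a nowhere vanishing function on $n$ sites exactly, up to normalization, with at most $2\cdot4^{qn}$ hidden spins.

Next, let $\mathcal C_R$ be the set of finite entrywise products of positive-semidefinite matrices of rank at most $R$:

$$
\tilde\rho(\sigma,\tau)=\prod_{h}\sum_{a=1}^R\psi^{(h)}_a(\sigma)\,\overline{\psi^{(h)}_a(\tau)} . \tag{4}
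$$

The number of factors and the functions $\psi^{(h)}_a$ are arbitrary. These are the Gram–Hadamard operators of local rank $R$ [7]. Every purified RBM of Refs. [3–6] lies in $\mathcal C_2$, because tracing out each binary ancilla gives one factor of rank at most two.

We use the same notation on any finite index set. Membership in $\mathcal C_R$ is preserved by taking principal submatrices and by $\tilde\rho\mapsto S\tilde\rho S^\dagger$ with $S$ diagonal.

## IV. Models and results

### A. General weakly coupled systems

**Theorem 1.** *Assume (H1) and (H2). There are $\eta,C>0$, depending only on $\mathcal L_0$ and the basis, such that under (H3) the stationary state is unique and the following holds. For every $N$ and $0<\varepsilon\le1$, there is a Hermitian NSS of unit trace with*

$$
M\le 6\cdot4^q\,N\Big(\frac N\varepsilon\Big)^{p/(1-p)},\qquad
\|\rho_{\rm NSS}-\rho_{\rm SS}\|_1\le\varepsilon,\qquad
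\langle\!\langle\mathcal L^\dagger\mathcal L\rangle\!\rangle\le C\varepsilon^2 . \tag{5}
$$

*At fixed $p$, its parameters can be computed deterministically with $\mathrm{poly}(N/\varepsilon)$ arithmetic operations and evaluations of elementary functions. If $\omega$ has full rank, $\rho_{\rm NSS}$ is positive definite.*

The network is explicit. For a connected set $E$ of bonds, let $V(E)$ be its set of sites and put

$$
w_E=\prod_{\ell\in E}w_\ell,\qquad w_\ell=w_0\lambda_\ell^{\,p-1}. \tag{6}
$$

Here $w_0=(8e/\omega_{\min})^2$ if the least eigenvalue $\omega_{\min}$ of $\omega$ is positive, and $w_0=2$ otherwise. For $E'\subseteq E$, let $\rho_{E,E'}$ be the stationary state on $V(E)$ with only the bonds $E'$ switched on. Then

$$
\rho_{\rm NSS}(s)\propto\Omega(s)\prod_{\substack{E\ne\emptyset\text{ connected}\\ w_E\le N/\varepsilon}}\ \prod_{E'\subseteq E}\rho_{E,E'}(s)^{(-1)^{|E\setminus E'|}} . \tag{7}
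$$

Only clusters of logarithmic size occur, and no variational optimization is required.

### B. Transverse-field Ising model in any dimension

Take $H=\frac V4\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j+\frac g2\sum_i\sigma^x_i$ with $g\ne0$, and jump operators $\sigma^-_i$ at unit rate. The single-spin Bloch equations relax to

$$
\omega_{\uparrow\uparrow}=\frac{g^2}{1+2g^2},\qquad
|\omega_{\uparrow\downarrow}|=\frac{|g|}{1+2g^2},\qquad
\det\omega=\frac{g^4}{(1+2g^2)^2}.
$$

Thus (H1) and (H2) hold in the $z$ basis, and $\omega$ has full rank. On a graph of maximum degree $z$, (H3) holds for small $|V|$ with $p=\ln(z/\eta)/\ln(2/|V|)$. We obtain an exactly positive NSS with

$$
M\le 24N\,(N/\varepsilon)^{O(1/\ln|1/V|)} .
$$

### C. Long-range interactions

Suppose that $\lambda_{\{i,j\}}\le\lambda|i-j|^{-\alpha}$ on a $d$-dimensional lattice, with $\alpha>d$. For every $p\in(d/\alpha,1)$, (H3) holds when $\lambda$ is small. Hence, for each $\delta>0$ and $\lambda$ below a threshold independent of $N$,

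$$
M=O\big(N(N/\varepsilon)^{d/(\alpha-d)+\delta}\big).
$$

This includes weak inverse-square interactions of the Haldane–Shastry type, the example proposed in Ref. [2].

### D. XYZ model in any dimension

On the periodic lattice with $N=L^d$ sites, take

$$
H=\lambda\sum_{\langle ik\rangle}\big(j_x\sigma^x_i\sigma^x_k+j_y\sigma^y_i\sigma^y_k+j_z\sigma^z_i\sigma^z_k\big) \tag{8}
$$

and jump operators $\sigma_i^-$ at unit rate. All elements of $\omega=|{\downarrow}\rangle\langle{\downarrow}|$ have modulus $1/2$ in the $x$ basis. In that basis, Theorem 1 gives an NSS of nearly linear size.

Purified networks have been applied to this model in the $z$ basis [4, 5]. There we find the following obstruction.

**Theorem 2.** *Fix $d\ge1$, $R\ge2$, and $j_x,j_y,j_z$ with $j_x\ne j_y$. Put $n_R=\max\{6,R+1\}$. There are $c,\lambda_0,L_0>0$ such that, for $0<\lambda\le\lambda_0$ and $L\ge L_0$, every $\tilde\rho\in\mathcal C_R$ in the $z$ basis satisfies*

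$$
\|\tilde\rho-\rho_{\rm SS}\|_1\ge c\,\min\{1,\;N\lambda^{2n_R}\}. \tag{9}
$$

For purified RBMs, the error is thus at least $c$ once $N\ge\lambda^{-12}$. The constant depends neither on $\lambda$ nor on the numbers of hidden spins and ancillas.

The mechanism is that excitations are created in pairs and lost singly. To leading order, a row containing an odd number of excitations is accompanied by one emitted quantum. The environment states of overlapping rows obey linear relations that products of small ancillas cannot reproduce. Such rows are rare, but a large system contains many of them.

### E. Separation in every product basis

The two results for the XYZ model use different bases. The next result gives a separation that no change of product basis removes.

**Theorem 3.** *Let $R\ge2$ and $2^q\ge(R+1)(R+2)/2+2q$; for example, $R=2$ and $q=4$. Take $\mathcal L_0X=\omega\operatorname{Tr}X-X$, where $\omega\propto YY^\dagger$ and $Y\in\mathbb C^{2^q\times(R+1)}$. For almost every $Y$, there are $\eta,c>0$ such that, for all $N$ and all interactions obeying (H3):*

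1. *Theorem 1 holds in the computational basis.*
2. *In every product basis of the qubits, every $\tilde\rho\in\mathcal C_R$ satisfies $\|\tilde\rho-\rho_{\rm SS}\|_1\ge c$.*

## V. Conclusions and outlook

At weak coupling, the NSS is efficient for arbitrary system size and dimension, and for all summable power laws. When the on-site state has full rank, it can also be exactly positive. Imposing positivity factor by factor can instead prevent convergence altogether.

We have not estimated the coupling thresholds, and we do not claim that they include the parameters simulated in Ref. [2]. The constants $c$ come from compactness and may be small. It remains open whether the NSS is efficient for the XYZ model in the $z$ basis, and whether stochastic optimization finds networks as good as Eq. (7).

## Appendix A: Construction of the NSS

We prove Theorem 1. All constants here depend only on $\mathcal L_0$ and the basis.

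### 1. Norms

Define

$$
D_if=\mathcal L_i(\Omega\circ f)/\Omega,\qquad U_\ell f=\mathcal V_\ell(\Omega\circ f)/\Omega,\qquad D=\sum_iD_i .
$$

The operators $D_i$ and $U_\ell$ act only on the variables of $i$ and $\ell$, and $D_i1=0$.

On one site, put $\pi(f)=\operatorname{Tr}(\omega\circ f)$ and $\mathcal K=\ker\pi$. Let $|f|_{\rm F}$ be the sum of the moduli of the Fourier coefficients. This norm is submultiplicative, and $|\pi(f)|\le|f|_{\rm F}$. By (H1), there are $\mu>0$ and $K_0\ge1$ such that, on $\mathcal K$,

$$
|f|_0:=\sup_{t\ge0}e^{\mu t}|e^{tD_i}f|_{\rm F}\quad\text{satisfies}\quad |f|_{\rm F}\le|f|_0\le K_0|f|_{\rm F}.
$$

For $a\in\mathbb C$ and $f\in\mathcal K$, set $\|a+f\|=|a|+3K_0|f|_0$. This norm is submultiplicative, since for $f,g\in\mathcal K$,

$$
\|fg\|\le(1+6K_0^2)|f|_0|g|_0\le\|f\|\,\|g\|.
$$

On many sites we use the projective tensor product of these norms. It is submultiplicative and dominates the Fourier norm. Every function decomposes uniquely as $f=\sum_Xf_X$, where $X$ runs over sets of sites and $f_X\in\mathcal K^{\otimes X}$. We have $f_\emptyset=\operatorname{Tr}(\Omega\circ f)$ and, for a constant $C_0$,

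$$
\|f\|=\sum_X\|f_X\|,\quad \|e^{tD}f_X\|\le e^{-\mu|X|t}\|f_X\|,\quad \|D_i\|\le C_0,\quad\|U_\ell\|\le C_0\lambda_\ell . \tag{A1}
$$

Entrywise multiplication by a Fourier character multiplies a matrix on both sides by diagonal unitaries. Therefore

$$
\|\rho\circ f\|_1\le\|f\|\,\|\rho\|_1 . \tag{A2}
$$

### 2. Fixed point

Replace $\mathcal V_\ell$ by $x_\ell\mathcal V_\ell$, where $x_\ell\in\{0,1\}$. Write functions of $x$ as $f=\sum_Ef_E\prod_{\ell\in E}x_\ell$, with norm $\sum_Ew_E\|f_E\|$. This is still submultiplicative, because $w_{E\cup E'}\le w_Ew_{E'}$. By (H3),

$$
\sum_{\ell\ni i}\|x_\ell U_\ell\|\le\nu:=C_0w_0\eta .
$$

For a site or bond $a$, let $F^a$ be the sum of the $F_X$ with $X$ meeting $a$. For $\rho=\Omega\circ e^F$, we have $\mathcal L\rho/\rho=DF+\mathcal N(F)$, where

$$
\mathcal N(F)=\sum_i\big(e^{-F^i}D_ie^{F^i}-D_iF^i\big)+\sum_\ell x_\ell\, e^{-F^\ell}U_\ell e^{F^\ell}. \tag{A3}
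$$

Consider the space of $F$ whose components $F_{E,X}$ vanish unless $E$ is connected and $\emptyset\ne X\subseteq V(E)$. Give it the norm

$$
\|F\|_*=\max_j\sum_{X\ni j}|X|\,\|F_X\|.
$$

The map $\mathcal T(F)=-D^{-1}(\mathcal N(F)-\mathcal N(F)_\emptyset)$ preserves this space, since all factors in a term of (A3) meet the same site or bond. By (A1),

$$
\|\mathcal T(F)\|_*\le\mu^{-1}\max_j\sum_{X\ni j}\|\mathcal N(F)_X\| .
$$

Expand the exponentials in (A3). The coefficients of degree $n$ have total modulus at most $2^n/n!$, and the site terms start at $n=2$. Consider a term with $n$ arguments, each of $*$-norm at most one, and decompose them into components $X_1,\dots,X_n$. It contributes to a set containing $j$ only if $j\in a\cup X_1\cup\dots\cup X_n$.

- For site terms, some $X_k$ contains $j$, and there are $|X_k|$ choices of the site. The total is at most $nC_0$.
- For bond terms, the case $j\in\ell$ gives at most $\nu2^n$. Each case $j\in X_k$ gives at most $\nu2^{n-1}$, since the bonds meeting $X_k$ have total norm at most $\nu|X_k|$.

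These multilinear bounds sum to the majorant

$$
h(r)=2C_0r(e^{2r}-1)+\nu(1+2r)e^{4r}.
$$

On the ball $\|F\|_*\le r$, the map $\mathcal T$ is therefore bounded by $h(r)/\mu$ and has Lipschitz constant at most $h'(r)/\mu$. Choose $r\le1/8$ small, and then $\eta$ small, so that

$$
h(r)\le\mu r,\qquad h'(r)\le\mu/2,\qquad \nu<\mu/8,\qquad 4^qe^2\eta\le1 .
$$

The contraction theorem gives a fixed point with

$$
\sum_Ew_E\sum_{X\ni j}|X|\,\|F_{E,X}\|\le r\qquad\text{for all }j. \tag{A4}
$$

All operations commute with Hermitian conjugation, so iteration from zero shows that each $F_{E,X}$ is Hermitian. For every $x$, the function $DF+\mathcal N(F)$ is constant in $s$. Thus $\Omega\circ e^{F(x)}$ is an eigenvector of $\mathcal L(x)$.

### 3. The eigenvector is the stationary state

Fix $x$. Suppose that $\Omega\circ f$ is a traceless eigenvector with eigenvalue $\zeta$ and $\operatorname{Re}\zeta>-\mu/2$. Choose $X\neq\emptyset$ maximizing $\|f_X\|$.

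Trace preservation gives $(U_\ell f)_X=0$ unless $\ell$ meets $X$. In that case, $(U_\ell f)_X$ involves only the four components that agree with $X$ outside $\ell$. Hence

$$
\|(\zeta-D)f_X\|\le4\nu|X|\,\|f_X\|.
$$

By (A1), the left side is at least $\mu|X|\|f_X\|/2$. This contradicts $\nu<\mu/8$.

The kernel of $\mathcal L(x)$ is therefore one-dimensional, and all nonzero eigenvalues have real part at most $-\mu/2$. Now scale all interactions from zero to their actual values, keeping the $w_\ell$ fixed. The contraction is uniform, so the eigenvalue of $\Omega\circ e^{F(x)}$ varies continuously. It starts at zero and must remain zero.

### 4. Truncation error

Put $x_\ell=1$ for all $\ell$ and $W=N/\varepsilon$. Let $F'=\sum_{w_E\le W}F_E$ and $\Delta=F-F'$. Equation (A4) gives $\|\Delta\|_*\le r/W$ and $\|\Delta\|\le Nr/W\le\varepsilon/8$. By (A2),

$$
\|\rho_{\rm SS}\circ e^{-\Delta}-\rho_{\rm SS}\|_1\le\delta:=e^{\varepsilon/8}-1 .
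$$

Normalizing the trace gives a Hermitian $\rho_{\rm NSS}\propto\Omega\circ e^{F'}$ with error at most $2\delta/(1-\delta)\le\varepsilon$.

Next,

$$
\mathcal L\rho_{\rm NSS}/\rho_{\rm NSS}=-D\Delta+\mathcal N(F')-\mathcal N(F).
$$

On the ball, the site and bond terms of (A3) are Lipschitz in $F^a$ with constants $O(1)$ and $O(\lambda_\ell)$. The right side therefore has norm $O(N\|\Delta\|_*)=O(\varepsilon)$. This norm bounds every entry, so Eq. (2) is $O(\varepsilon^2)$.

### 5. Size and computational cost

We use a standard counting bound. A family of sets is called connected if its intersection graph is connected.

**Lemma 1.** *Suppose that $y_X\ge0$ and $\sum_{X\ni j}y_Xe^{|X|}\le1$ for all $j$. Then the sum of $\prod_{X\in\Gamma}y_X$ over connected families $\Gamma$ covering a given site is at most $e-1$.*

*Proof.* Let $z_n$ be one plus this sum restricted to at most $n$ members, maximized over the site. Remove from $\Gamma$ the sets containing $j$, and attach each remaining component to a site at which it meets a removed set. Distinct components use distinct sites. Thus

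$$
z_{n+1}\le\max_j\prod_{X\ni j}\big(1+y_Xz_n^{|X|}\big).
$$

Since $z_0=1$, induction gives $z_n\le e$. ∎

Put $\theta=p/(1-p)$, so that $w_\ell^{-\theta}\le\lambda_\ell^p$. Lemma 1 gives

$$
\sum_{w_E\le W}4^{q|E|}\le W^\theta\sum_E\prod_{\ell\in E}4^q\lambda_\ell^p\le(e-1)NW^\theta ,
$$

where $E$ runs over nonempty connected sets. As $|V(E)|\le|E|+1$, the encoding of Sec. III represents $\Omega\circ e^{F'}$ with at most

$$
2\cdot4^qN\,[1+(e-1)W^\theta]\le6\cdot4^qNW^\theta
$$

hidden spins.

Möbius inversion in $x$ gives $F_E=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}F(1_{E'})$. Exponentiating yields Eq. (7). The retained clusters can be enumerated by adding one bond at a time, and each has $|E|\le\log_2W$. Each requires $2^{|E|}$ linear solves in dimension at most $4^{q(|E|+1)}$, followed by a Fourier transform. The total cost is polynomial.

### 6. Positivity

Suppose that $\omega_{\min}>0$. We use an operator version of Dobrushin's induction for polymer models [21].

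Put $f_X=e^{F'_X}-1$, so that $\|f_X\|\le2\|F'_X\|$. For a connected family $\Gamma$ with union $Y$, let $\omega_Y=\omega^{\otimes Y}$ and define the Hermitian operator

$$
K_\Gamma=\omega_Y^{-1/2}\Big(\omega_Y\circ\prod_{X\in\Gamma}f_X\Big)\omega_Y^{-1/2}.
$$

The square roots here are operator square roots. By (A2), $\|K_\Gamma\|_\infty\le\omega_{\min}^{-|Y|}\prod_{X\in\Gamma}\|f_X\|$.

Since $w_E\ge w_0^{|X|/2}$ for $X\subseteq V(E)$, (A4) shows that $y_X=(8/\omega_{\min})^{|X|}\|f_X\|$ satisfies the hypothesis of Lemma 1. Therefore

$$
\sum_{\Gamma:\,Y\ni j}2^{|Y|}\|K_\Gamma\|_\infty\le\frac{e-1}{4}<\frac12 .
$$

For a set $\Lambda$ of sites, let $Z_\Lambda$ be the sum of $\bigotimes K_\Gamma$ over collections of families with disjoint unions inside $\Lambda$. The empty collection contributes the identity. Expanding $\prod_X(1+f_X)$ gives $\Omega\circ e^{F'}=\Omega^{1/2}Z_{\rm all}\Omega^{1/2}$.

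We claim that $Z_\Lambda\ge\frac12Z_{\Lambda\setminus j}>0$ for $j\in\Lambda$. By induction on $|\Lambda|$, we have $0<Z_{\Lambda\setminus Y}\le2^{|Y|-1}Z_{\Lambda\setminus j}$ whenever $j\in Y\subseteq\Lambda$. Hence

$$
Z_\Lambda=Z_{\Lambda\setminus j}+\sum_{\Gamma:\,j\in Y\subseteq\Lambda}K_\Gamma\otimes Z_{\Lambda\setminus Y}\ge\tfrac12Z_{\Lambda\setminus j}.
$$

This completes the proof of Theorem 1. ∎

## Appendix B: Matrices that purified networks cannot approximate

Call a positive-semidefinite matrix $G$ with positive diagonal *prime* if, in every factorization $G=G'\circ G''$ into positive-semidefinite matrices, one factor has rank one.

**Lemma 2.** *A prime matrix of rank greater than $R$ is not in the closure of $\mathcal C_R$.*

*Proof.* Suppose that a sequence in $\mathcal C_R$ converges to such a $G$. By diagonal rescaling, we may take $G$ and all factors to have unit diagonal. Positive-semidefinite matrices with unit diagonal form a compact set. On this set,

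$$
\delta(G)=\max_{x,y}(1-|G_{xy}|)
$$

is continuous and subadditive under $\circ$, and it vanishes exactly at rank one.

Suppose first that, along a subsequence, one factor has $\delta$ bounded away from zero. Taking limits gives $G=G'\circ G''$ with $2\le\operatorname{rank}G'\le R$. Primality forces $G''$ to have rank one. Then $\operatorname{rank}G\le R$, a contradiction.

Otherwise, the largest $\delta$ of a factor tends to zero. Multiply the factors one at a time until $\delta$ first exceeds $\delta(G)/2$, and split the product there. A subsequential limit has $\delta(G')=\delta(G)/2$ and $\delta(G'')\ge\delta(G)/2$. This contradicts primality. ∎

**Lemma 3.** *The Gram matrix of each of the following families is prime.*

1. *Any nonzero multiples of $v_{ab}=u+x_a+y_b$, for $0\le a<m$ and $0\le b<3$. Here $m\ge4$, $x_0=y_0=0$, and $u,x_1,\dots,x_{m-1},y_1,y_2$ are linearly independent. The rank is $m+2$.*
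2. *Nonzero vectors in $\mathbb C^n$, $n\geq2$, such that no nonzero quadratic form vanishes on all of them. The rank is $n$.*

*Proof.* A factorization $G=G'\circ G''$ gives a linear isometry sending the Gram vectors to product vectors in a space $\mathcal H'\otimes\mathcal H''$ (compare Ref. [19]). Call $\xi\otimes\mathcal H''$ or $\mathcal H'\otimes\xi$ a *slice*. We must show that all the vectors lie in one slice. We use three facts.

- If the difference of two product vectors has Schmidt rank one, they share a factor. If it has rank two, both lie in the four-dimensional product of its two supports.
- Three pairwise nonparallel product vectors that pairwise share a factor lie in one slice, because two of the three pairs share a factor on the same side.
- Distinct slices intersect in dimension at most one.

For (1), fix $b\ne b'$. The difference $v_{ab}-v_{ab'}$ is independent of $a$, while the vectors $v_{ab},v_{ab'}$ span $m+1\ge5$ dimensions as $a$ varies. The difference must therefore have Schmidt rank one. So, for each $a$, the vectors $v_{a0},v_{a1},v_{a2}$ lie in a slice. All these slices contain $y_1$ and $y_2$, so they coincide.

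For (2), each $2\times2$ minor of the image of $v\in\mathbb C^n$ is a quadratic form vanishing on the family. It thus vanishes identically, and every vector in the image is a product. Any three pairwise nonparallel vectors of the image then lie in a slice. Fixing two of them fixes the slice. ∎

## Appendix C: Error floors for stationary states

### 1. Local expansion

Let $B$ be a set of sites of bounded size. Write $\mathcal L=\mathcal L_B+\mathcal L_{\rm out}+\mathcal V$, where $\mathcal L_B=\sum_{i\in B}\mathcal L_i$ and $\mathcal V$ contains all bonds meeting $B$. Define

$$
\rho_{\rm out}=\operatorname{Tr}_B\rho_{\rm SS},\qquad QX=X-\omega_B\otimes\operatorname{Tr}_BX,\qquad
\mathcal R=\int_0^\infty e^{t(\mathcal L_B+\mathcal L_{\rm out})}Q\,dt .
$$

By (H1) and the contractivity of $e^{t\mathcal L_{\rm out}}$, the integrand decays exponentially in the induced trace norm, uniformly in $N$. Applying $\mathcal R$ to $\mathcal L\rho_{\rm SS}=0$ gives $Q\rho_{\rm SS}=\mathcal R\mathcal V\rho_{\rm SS}$. At weak coupling we can iterate:

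$$
\rho_{\rm SS}=\sum_{n\ge0}(\mathcal R\mathcal V)^n(\omega_B\otimes\rho_{\rm out}). \tag{C1}
$$

### 2. Proof of Theorem 3

Put $n=R+1$. The matrices $Y$ whose rows lie on a common quadric form a set of complex dimension at most $n(n+1)/2-1+2^q(n-1)$. Its real codimension is therefore greater than $4q$. Its union of images under $U(2)^{\otimes q}$ is semialgebraic with positive codimension, so it has measure zero.

For almost every $Y$, (H2) holds, and Lemma 3(2) applies to the nonzero rows of $UY$ for every product unitary $U$. By Lemma 2 and compactness, the trace-norm distance from $U\omega U^\dagger$ to $\mathcal C_R$ is at least some $c_0>0$, uniformly in $U$.

Take $B$ to be one site, and dephase its complement in the chosen product basis $\{|z\rangle\}$. Each block $\langle z|\tilde\rho|z\rangle$ is in $\mathcal C_R$, so

$$
\|\tilde\rho-\omega\otimes\rho_{\rm out}\|_1\ge\sum_zc_0\langle z|\rho_{\rm out}|z\rangle=c_0 .
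$$

By (C1), $\|\rho_{\rm SS}-\omega\otimes\rho_{\rm out}\|_1=O(\eta)$. Taking $\eta$ small proves both assertions. ∎

### 3. Rows of excitations in the XYZ model

From here on, constants depend only on $d$, $R$, and $j_x,j_y,j_z$. Label configurations by their sets of up spins, and put $n_A=\lceil|A|/2\rceil$.

Let $m=n_R-2$. Let $I$ consist of the segments

$$
A_{ab}=\{-2a,\dots,2b\},\qquad 0\le a<m,\quad0\le b<3,
$$

on a coordinate axis. Then $n_A\le n_R$ for $A\in I$. Fix a box $B$ containing these segments and all their neighbors, and take $L$ larger than its side.

**Lemma 4.** *There is a prime matrix $G$ on $I$, of rank $n_R$ and independent of $\lambda$ and $N$, such that for small $\lambda$,*

$$
\big\|\lambda^{-n_A-n_{A'}}\langle A|\rho_{\rm SS}|A'\rangle_B-G_{AA'}\,\rho_{\rm out}\big\|_1\le C\lambda . \tag{C2}
$$

*The probability that two given disjoint translates of $B$ both show the pattern $A\in I$ is at most $C\lambda^{4n_A}$.*

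*Proof.* Expand each $\mathcal V$ in (C1) into left and right multiplications by bond terms. The map $\mathcal R$ never raises the number of ket or bra excitations in a subset of $B$. A bond term raises that number by at most two, and only if it meets the subset.

A contribution to $\langle A|\cdot|A'\rangle_B$ thus needs at least $n_A$ left factors meeting $A$ and $n_{A'}$ right factors meeting $A'$. Applied to the union of two boxes, the same count gives the probability bound, since no bond meets both segments.

At the lowest order $n_A+n_{A'}$, all contributing bonds lie inside $B$. The exterior then evolves only by $e^{t\mathcal L_{\rm out}}$. Since

$$
\mathcal L_{\rm out}\rho_{\rm out}=-\operatorname{Tr}_B\mathcal V\rho_{\rm SS}=O(\lambda)
$$

in trace norm, this evolution changes $\rho_{\rm out}$ by $O(\lambda t)$. That error is integrable against the exponential decay in $\mathcal R$. Hence (C2) holds with $G_{AA'}$ equal to the coefficient of $\lambda^{n_A+n_{A'}}$ in the stationary state of the isolated box.

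To compute it, collect these coefficients for all even subsets of $B$ in a matrix $\rho^{\rm ev}$, and for all odd subsets in $\rho^{\rm od}$. Put

$$
T=\sum_{\langle ik\rangle\subset B}\sigma_i^+\sigma_k^+,\qquad \kappa=-i(j_x-j_y),\qquad
\mathcal A=\kappa T-\frac{\hat n}{2}=e^{\kappa T}\Big(-\frac{\hat n}{2}\Big)e^{-\kappa T},
$$

where $\hat n$ counts excitations. At these orders, pair creation is the only part of the Hamiltonian that contributes. The jump term contributes only to the odd sector. Stationarity becomes

$$
\mathcal A\rho^{\rm ev}+\rho^{\rm ev}\mathcal A^\dagger=0,\qquad
\mathcal A\rho^{\rm od}+\rho^{\rm od}\mathcal A^\dagger+\sum_k\sigma_k^-\rho^{\rm ev}\sigma_k^+=0,
$$

with $\rho^{\rm ev}_{\emptyset\emptyset}=1$. These equations are triangular, with diagonal coefficients $-(|A|+|A'|)/2$. Their unique solution is

$$
\rho^{\rm ev}=|\psi\rangle\langle\psi|,\qquad
\rho^{\rm od}=\sum_k\int_0^\infty|\varphi_{k,t}\rangle\langle\varphi_{k,t}|\,dt,
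$$

where $\psi=e^{\kappa T}|\emptyset\rangle$ and $\varphi_{k,t}=e^{t\mathcal A}\sigma_k^-\psi$.

Let $S_k=\sum_{i\sim k}\sigma_i^+$, summed over the neighbors of $k$ in $B$. Since $(\sigma_k^+)^2=0$, we have $\sigma_k^-\psi=\kappa S_ke^{\kappa T}(1-\kappa\sigma_k^+S_k)|\emptyset\rangle$. Hence

$$
\varphi_{k,t}=e^{\kappa T}\big(\kappa e^{-t/2}S_k-\kappa^2e^{-3t/2}\sigma_k^+S_k^2\big)|\emptyset\rangle .
$$

For $A_0\subseteq A$, the element $\langle A|e^{\kappa T}|A_0\rangle$ is $\kappa^{|A\setminus A_0|/2}$ times the number of perfect matchings of $A\setminus A_0$. Let $A\in I$. Deleting one site leaves a perfect matching exactly when that site is even. Deleting three consecutive sites leaves one exactly when the middle site is odd. In both cases the matching is unique. Therefore

$$
\langle A|\varphi_{k,t}\rangle=\kappa^{n_A}\sum_{i\in A}u_i(k,t),\qquad
u_i(k,t)=\begin{cases}e^{-t/2}\,\mathbf 1[k\sim i],& i\text{ even},\\ -2e^{-3t/2}\,\mathbf 1[k=i],& i\text{ odd}.\end{cases}
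$$

The $u_i$ are linearly independent. In a vanishing combination, the two time profiles vanish separately. The odd $u_i$ have disjoint supports, and the rightmost even $u_i$ present is the only one supported at $k=i+1$.

Finally,

$$
\sum_{i\in A_{ab}}u_i=u_0+\sum_{-2a\le i<0}u_i+\sum_{0<i\le2b}u_i .
$$

Since $\kappa\ne0$, Lemma 3(1) shows that $G$ is prime with rank $m+2=n_R$. ∎

### 4. Proof of Theorem 2

By Lemmas 2 and 4, the entrywise $\ell^1$ distance $c_0$ from $G$ to $\mathcal C_R$ is positive. A single box would give a bound that vanishes with $\lambda$, so we combine many boxes.

Choose $J\ge N/C$ disjoint translates of $B$. Let $(A,z)_j$ be the configuration equal to $A$ in box $j$ and to $z$ outside it. Let $P_j(z)$ be the stationary probability of $z$. Diagonally rescaled principal submatrices of $\tilde\rho$ belong to $\mathcal C_R$, so

$$
c_0P_j(z)\le\sum_{A,A'\in I}\Big|\lambda^{-n_A-n_{A'}}\tilde\rho\big((A,z)_j,(A',z)_j\big)-G_{AA'}P_j(z)\Big| . \tag{C3}
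$$

Let $t_A(x)$ count the boxes showing $A$ in a configuration $x$. Put $\bar t_A=K(1+J\lambda^{2n_A})$, with $K$ a constant. Call $(j,z)$ *good* if $t_A((A,z)_j)\le\bar t_A$ for every $A\in I$. Lemma 4 and Markov's inequality give

$$
\Pr[\text{box }j\text{ shows }A\text{ and }t_A>\bar t_A]\le\frac{C\lambda^{2n_A}(1+J\lambda^{2n_A})}{\bar t_A}=\frac{C\lambda^{2n_A}}K .
$$

By (C2) with $A=A'$, and since $G_{AA}>0$, the $z$ for which $(j,z)$ is not good have total $P_j$-probability $O(1/K+\lambda)$. Fix $K$ large and $\lambda_0$ small so that this is at most $1/2$.

Put $\Delta=\tilde\rho-\rho_{\rm SS}$. For fixed $A,A'$, choose phases $\zeta_{jz}$ so that

$$
O=\sum_{(j,z)\text{ good}}\zeta_{jz}\,|(A',z)_j\rangle\langle(A,z)_j|
$$

satisfies

$$
\operatorname{Tr}(O\Delta)=\sum_{(j,z)\text{ good}}\big|\Delta\big((A,z)_j,(A',z)_j\big)\big| .
$$

By the definition of good pairs, the absolute column sums of $O$ are at most $\bar t_A$ and its absolute row sums are at most $\bar t_{A'}$. The Schur test gives $\|O\|_\infty\le(\bar t_A\bar t_{A'})^{1/2}$. Consequently,

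$$
\lambda^{-n_A-n_{A'}}\operatorname{Tr}(O\Delta)\le K(J+\lambda^{-2n_R})\|\Delta\|_1 .
$$

Summing (C3) over good pairs and using (C2), we obtain

$$
\frac{c_0J}{2}\le|I|^2\Big[K(J+\lambda^{-2n_R})\|\Delta\|_1+C\lambda J\Big].
$$

For sufficiently small $\lambda_0$, it follows that

$$
\|\Delta\|_1\ge\frac{c_0}{4K|I|^2}\,\frac{J}{J+\lambda^{-2n_R}} .
$$

Since $J\ge N/C$, this proves Eq. (9). ∎

## References

1. G. Carleo and M. Troyer, Science **355**, 602 (2017).
2. N. Yoshioka and R. Hamazaki, *Constructing neural stationary states for open quantum many-body systems*, arXiv:1902.07006.
3. G. Torlai and R. G. Melko, Phys. Rev. Lett. **120**, 240503 (2018).
4. M. J. Hartmann and G. Carleo, Phys. Rev. Lett. **122**, 250502 (2019).
5. A. Nagy and V. Savona, Phys. Rev. Lett. **122**, 250501 (2019).
6. F. Vicentini, A. Biella, N. Regnault, and C. Ciuti, Phys. Rev. Lett. **122**, 250503 (2019).
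7. F. Vicentini, R. Rossi, and G. Carleo, arXiv:2206.13488.
8. S. Kothe and P. Kirton, arXiv:2305.13992.
9. J. Mellak, E. Arrigoni, and W. von der Linden, arXiv:2401.14179.
10. X. Gao and L.-M. Duan, Nat. Commun. **8**, 662 (2017).
11. T.-H. Yang, M. Soleimanifar, T. Bergamaschi, and J. Preskill, arXiv:2410.23152.
12. N. Paul, K. Chen, J. K. Jiang, H. Zhao, and D. Luo, arXiv:2610.00505.
13. A. Biella, J. Jin, O. Viyuela, C. Ciuti, R. Fazio, and D. Rossini, arXiv:1708.08666.
14. G. Facelli, H. Fawzi, O. Fawzi, C. Rouzé, S. Slezak, and D. Stilck França, arXiv:2610.06769.
15. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).
16. N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).
17. S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894.
18. A. Cohen, R. DeVore, and C. Schwab, Found. Comput. Math. **10**, 615 (2010).
19. B. Lovitz, *On decomposable correlation matrices*, arXiv:1812.01449.
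20. D.-L. Deng, X. Li, and S. Das Sarma, Phys. Rev. B **96**, 195145 (2017).
21. R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2 **177**, 59 (1996).
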